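# A short proof of the Abe–Tran theorems on Worpitzky-compatible sets and Shi-freeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe and Tran characterized the Worpitzky-compatible subsets of a root system, and the free arrangements between the extended Shi and Catalan arrangements. We give a short proof of both theorems in all types. It rests on one observation: at a point $x$ of an upper closed alcove, the ceilings through $x$ correspond to the simple roots of the system of roots that are integral at $x$. The hardest implication of the original proof is then immediate, and no alcove has to be constructed. The same observation gives a counting identity, which replaces the case-by-case rank-two computation behind the freeness theorem.

## 1. Introduction

### 1.1. The theorems

Let $\Phi$ be an irreducible reduced crystallographic root system in $V=\mathbb R^\ell$, with positive roots $\Phi^+$, simple roots $\alpha_1,\dots,\alpha_\ell$ and Coxeter number $h$. Write $\alpha(x)=(\alpha,x)$ and $H_\alpha^n=\{x:\alpha(x)=n\}$ for $\alpha\in\Phi^+$, $n\in\mathbb Z$. The *alcoves* are the components of the complement of all these hyperplanes. Put
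$$P=\{x\in V: 0<\alpha_i(x)\le 1\text{ for all }i\}.$$

A *ceiling* of an alcove $A$ is a wall that misses the origin and has the origin on the same side as $A$. The *upper closure* $A^\diamondsuit$ of an alcove $A\subseteq P$ is obtained from $\overline A$ by removing the walls that are not ceilings [5, Definition 2.1].

A *subsystem* is a subset $\Psi\subseteq\Phi$, possibly empty, that is stable under the reflections in its elements. Let $\Delta_\Psi$ be its set of simple roots with respect to $\Psi\cap\Phi^+$. It is *parabolic* if $\Psi=\Phi\cap\operatorname{span}\Psi$. The parabolic subsystems are the localizations $\Phi_X$ of [2].

Fix $\Sigma\subseteq\Phi^+$. **Call a subsystem $\Psi$ bad if $\Sigma$ meets $\Psi$ but does not meet $\Delta_\Psi$.** Following [2, 5], the set $\Sigma$ is

- *compatible* if, for every alcove $A\subseteq P$, each nonempty set $A^\diamondsuit\cap H_\alpha^n$ with $\alpha\in\Sigma$ lies in a ceiling $H_\beta^m$ of $A$ with $\beta\in\Sigma$;
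- *negatively coclosed* if $\Sigma$ contains $\beta_1$ or $\beta_2$ whenever $d_1\beta_1+d_2\beta_2\in\Sigma$ with $\beta_i\in\Phi^+$, $d_i\in\mathbb Z_{>0}$ and $(\beta_1,\beta_2)<0$;
- *2-locally compatible* if $\Sigma\cap\Psi$ is compatible in $\Psi$ for every irreducible parabolic subsystem $\Psi$ of rank two;
- *2-locally simple* if no irreducible parabolic subsystem of rank two is bad.

For $k\ge1$ define the arrangements
$$\mathcal A_\Sigma=\{H_\alpha^0:\alpha\in\Sigma\},\qquad
\mathcal S^k_\Sigma=\{H_\alpha^n:\alpha\in\Phi^+,\ 1-k\le n\le k\}\cup\{H_\alpha^{-k}:\alpha\in\Sigma\}.$$
The set $\Sigma$ is *free* if $\mathcal A_\Sigma$ is a free arrangement, and *Shi-free* if the cone $\mathbf c\mathcal S^k_\Sigma$ is free for every $k\ge1$.

In type $G_2$, let $\alpha_2$ be the long simple root and put $T=\{2\alpha_1+\alpha_2,\ 3\alpha_1+\alpha_2,\ 3\alpha_1+2\alpha_2\}$. There are two exceptional families:

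- **(E1)** the seven sets $\{\alpha_2\}\cup S$ with $\emptyset\ne S\subseteq T$;
- **(E2)** the four sets $\{\alpha_1,\ 3\alpha_1+2\alpha_2\}\cup S$ with $S\subseteq\{\alpha_1+\alpha_2,\ 2\alpha_1+\alpha_2\}$.

We prove both main theorems of Abe and Tran [2].

**Theorem A.** *The following are equivalent.*

1. *$\Sigma$ is compatible.*
2. *$\Sigma$ is 2-locally compatible.*
3. *$\Sigma$ is negatively coclosed, or $\Phi=G_2$ and $\Sigma$ belongs to (E1).*

**Theorem B.** *The following are equivalent.*

1. *$\Sigma$ is Shi-free.*
2. *$\Sigma$ is free and 2-locally simple.*
3. *Either $\Phi\ne G_2$ and $\Sigma$ is free and compatible, or $\Phi=G_2$ and $\Sigma$ is compatible or belongs to (E2).*

### 1.2. Previous work

Yoshinaga proved the Edelman–Reiner conjecture that $\emptyset$ and $\Phi^+$ are Shi-free [12], and characterized Shi-freeness in types $ADE$ [13]. Abe and Terao treated ideals, and all subsets in rank two [1]. Ashraf, Tran and Yoshinaga introduced compatibility, and their argument shows that coclosed sets are compatible [5]. Tran and Tsuchiya proved the converse in type $A$ [11].

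The only proof of Theorems A and B that I know of is that of [2]. Its main step is (1)⇒(2) in Theorem A. An integer function on $\Phi^+$ is defined recursively. A nested induction, using several lemmas on sums of roots, then verifies Shi's inequalities to show that this function defines an alcove. The rank-two cases are read from pictures.

In [2], Theorem B is reduced to the rank-two theorem of [1]. That theorem in turn uses the freeness of the extended Shi arrangement and case-by-case intersection counts in $A_2$, $B_2$ and $G_2$.

### 1.3. What is new

For $x\in V$ consider the subsystem
$$\Phi(x)=\{\alpha\in\Phi:\alpha(x)\in\mathbb Z\},\qquad \Delta(x)=\Delta_{\Phi(x)}.$$
The proof has two new ingredients, both valid in every type without exceptions.

- **A pointwise criterion** (Proposition 2): $\Sigma$ is compatible if and only if no $\Phi(x)$ is bad. Every parabolic subsystem is some $\Phi(x)$, so this replaces the whole alcove construction. It also yields the $G_2$ lists without pictures.
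- **A counting identity** (Proposition 5), which compares $\mathcal S_\Sigma^k$ with $\mathcal A_\Sigma$ for arbitrary $\Sigma$. It replaces both the reduction to rank two and the rank-two theorem. The freeness of the Shi arrangement is no longer an input.

Theorem A uses only textbook facts about root systems [7]. Theorem B also uses three general theorems on free arrangements, stated in §3.3. Two of them are versions of the general tools used in [1, 2], and the third is Terao's factorization theorem. No result proved in [1], [2] or [5] is used.

Upper closures and integral subsystems are standard in representation theory; see [8, II.6]. Counting lattice points by moving the walls of an alcove inward is a method of Athanasiadis [6] and Yoshinaga [14]. It was applied to compatible sets in [5].

## 2. Compatibility

Let $Z=\{x:\alpha_i(x)\in\mathbb Z\text{ for all }i\}$ be the coweight lattice. The set $P$ is a fundamental domain for translation by $Z$, and $\Phi(x)$ depends only on $x$ modulo $Z$. For an integer $q\ge1$ put $P_q=P\cap\frac1qZ$.

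The first assertion below is the Worpitzky partition of [14].

**Lemma 1.** *The sets $A^\diamondsuit$, for the alcoves $A\subseteq P$, partition $P$. If $x\in A^\diamondsuit$, the ceilings of $A$ through $x$ are exactly the hyperplanes $H_\beta^{\beta(x)}$ with $\beta\in\Delta(x)$.*

*Proof.* Fix a vector $\rho$ on which all positive roots are positive. Positive roots are also positive on $P$, so a wall $H_\beta^n$ of an alcove $A\subseteq P$ is a ceiling exactly when $\beta<n$ on $A$. Thus $A^\diamondsuit$ is defined by inequalities $\beta\le n$ for the ceilings and $\beta>n$ for the other walls. In other words,
$$x\in A^\diamondsuit\iff x-\varepsilon\rho\in A\ \text{ for all small }\varepsilon>0.$$
For any $x\in V$, the points $x-\varepsilon\rho$ with small $\varepsilon>0$ lie in a single alcove. That alcove is contained in $P$ exactly when $x\in P$. This gives the partition.

The hyperplanes $H_\alpha^n$ through $x$ are the reflecting hyperplanes of $\Phi(x)$, translated by $x$. Hence, near a point $x\in A^\diamondsuit$, the alcove $A$ coincides with $x+C$, where $C$ is the chamber of $\Phi(x)$ containing $-\rho$:
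$$C=\{v:\beta(v)<0\text{ for all }\beta\in\Delta(x)\}.$$
So the walls of $A$ through $x$ are the $H_\beta^{\beta(x)}$ with $\beta\in\Delta(x)$, and they are all ceilings. ∎

**Proposition 2.** *$\Sigma$ is compatible if and only if no $\Phi(x)$ with $x\in P$ is bad.*

*Proof.* Each set $A^\diamondsuit\cap H_\alpha^n$ is convex, and a nonempty convex set covered by finitely many hyperplanes lies in one of them. So compatibility can be tested point by point. It says that every $x\in A^\diamondsuit$ lying on some $H_\alpha^n$ with $\alpha\in\Sigma$ also lies on a ceiling $H_\beta^m$ of $A$ with $\beta\in\Sigma$. By Lemma 1 this says that, for every $x\in P$, if $\Sigma$ meets $\Phi(x)$ then it meets $\Delta(x)$. ∎

**Lemma 3.** *If $\Psi$ is parabolic, then for every sufficiently large $q$ there is $x\in P_q$ with $\Phi(x)=\Psi$.*

*Proof.* The subspace $\Psi^\perp$ is rational with respect to $Z$, and no root outside $\Psi$ vanishes identically on it. Choose $z\in Z\cap\Psi^\perp$ at which no root outside $\Psi$ vanishes. If $q>\max_{\alpha\in\Phi}|\alpha(z)|$, then $\Phi(z/q)=\Psi$. Translate $z/q$ into $P$ by an element of $Z$. ∎

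**Lemma 4.** *If $\Sigma$ is negatively coclosed, then no subsystem is bad.*

*Proof.* Suppose $\Sigma$ meets $\Psi$, and let $\alpha\in\Sigma\cap\Psi$ have minimal height. Suppose $\alpha\notin\Delta_\Psi$. Since $\alpha$ is a nonnegative combination of $\Delta_\Psi$ and $(\alpha,\alpha)>0$, some $\beta\in\Delta_\Psi$ has $(\alpha,\beta)>0$. The reflection $\gamma=s_\beta\alpha$ is a positive root of $\Psi$, and
$$\alpha=\gamma+d\beta\ \text{ with } d\in\mathbb Z_{>0},\qquad (\gamma,\beta)=-(\alpha,\beta)<0.$$
So $\beta$ or $\gamma$ lies in $\Sigma\cap\Psi$. Both have smaller height than $\alpha$, a contradiction. ∎

### Proof of Theorem A for $\Phi\neq G_2$

We claim that
$$\begin{aligned}
\text{negatively coclosed}&\Rightarrow\text{compatible}\Rightarrow\text{no parabolic subsystem is bad}\\
&\Rightarrow\text{2-locally simple}\Rightarrow\text{negatively coclosed}.
\end{aligned}\tag{2.1}$$
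Given Proposition 2, the first implication is Lemma 4 and the second is Lemma 3. The third is trivial.

For the last, let $d_1\beta_1+d_2\beta_2\in\Sigma$ as in the definition, with $(\beta_1,\beta_2)<0$. The parabolic subsystem $\Psi=\Phi\cap\operatorname{span}(\beta_1,\beta_2)$ is irreducible of rank two. Since $\Phi\ne G_2$, it has type $A_2$ or $B_2$. In these two systems, the only positive roots at an obtuse angle are the two simple roots. So $\Delta_\Psi=\{\beta_1,\beta_2\}$. As $\Sigma$ meets $\Psi$ and $\Psi$ is not bad, $\Sigma$ contains $\beta_1$ or $\beta_2$.

This proves (2.1), and hence (1)⇔(3). Now apply (2.1) inside a system $\Psi$ of type $A_2$ or $B_2$. It shows that $\Sigma\cap\Psi$ is compatible in $\Psi$ exactly when $\Psi$ is not bad. So 2-local compatibility is the same as 2-local simplicity, and (1)⇔(2) follows. ∎

### Proof of Theorem A for $\Phi=G_2$

Here (1) and (2) are the same statement. There are three obtuse pairs of positive roots:
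$$\{\alpha_1,\alpha_2\},\qquad\{\alpha_2,\ 3\alpha_1+\alpha_2\},\qquad\{\alpha_1,\ \alpha_1+\alpha_2\}.$$
Negative coclosedness therefore consists of three conditions, one for each pair:

- **(a)** if $\Sigma\neq\emptyset$, then $\Sigma$ contains $\alpha_1$ or $\alpha_2$;
- **(b)** if $3\alpha_1+2\alpha_2\in\Sigma$, then $\Sigma$ contains $\alpha_2$ or $3\alpha_1+\alpha_2$;
- **(c)** if $\Sigma$ meets $T$, then $\Sigma$ contains $\alpha_1$ or $\alpha_1+\alpha_2$.

A bad subsystem has a nonsimple positive root, so its simple roots form an obtuse pair. The third pair is never $\Delta(x)$, because its difference $\alpha_2$ would lie in $\Phi(x)$, and a difference of simple roots is not a root. The first two pairs occur at $(\alpha_1(x),\alpha_2(x))=(1,1)$ and $(\frac13,1)$. There $\Phi(x)$ is $\Phi$ and the set of long roots, respectively. By Proposition 2,
$$\Sigma\text{ is compatible}\iff\text{(a) and (b) hold}.\tag{2.2}$$

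So the compatible sets are the negatively coclosed sets together with the sets satisfying (a) and (b) but not (c). The latter are the sets that meet $T$, omit $\alpha_1$ and $\alpha_1+\alpha_2$, and contain $\alpha_2$. They form the family (E1). ∎

### Proof of (2)⇔(3) in Theorem B

For $\Phi\ne G_2$ this follows from (2.1). In $G_2$, every $\Sigma$ is free, since every central arrangement in the plane is free. Also, 2-local simplicity is condition (a). By (2.2), it remains to list the sets satisfying (a) but not (b). These are the sets that contain $3\alpha_1+2\alpha_2$, omit $\alpha_2$ and $3\alpha_1+\alpha_2$, and contain $\alpha_1$. They form the family (E2). ∎

We record that, in every type,
$$\Sigma\text{ is 2-locally simple}\iff\text{no parabolic subsystem is bad}.\tag{2.3}$$
Outside $G_2$ this is part of (2.1). In $G_2$ it holds because subsystems of rank at most one are never bad.

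## 3. Freeness

Fix $k\geq1$. For a finite set $\mathcal B$ of hyperplanes $H_\alpha^n$ and an integer $p\ge1$, put
$$M(\mathcal B,p)=\{y\in P_p:\ p\,\alpha(y)\not\equiv n \pmod p\ \text{ for all }H_\alpha^n\in\mathcal B\}.$$
The coordinates $p\,\alpha_i(y)$ identify $P_p$ with $(\mathbb Z/p\mathbb Z)^\ell$. Under this identification, $M(\mathcal B,p)$ is the complement of the reduction of $\mathcal B$ modulo $p$.

### 3.1. The counting identity

An *affine root* is a function $f=\gamma+n$ on $V$ with $\gamma\in\Phi$ and $n\in\mathbb Z$. Write the highest root as $\tilde\alpha=\sum_{i=1}^\ell c_i\alpha_i$ and set $c_0=1$, so that $c_0+\dots+c_\ell=h$. Every alcove has the form $A=\{f_0>0,\dots,f_\ell>0\}$ for affine roots $f_i$ with two standard properties:

- **(R1)** Every other affine root that is positive on $A$ is a sum of at least two of the $f_i$, with repetitions allowed.
- **(R2)** For each $p\ge1$, the map $y\mapsto(pf_i(y))_{i=0}^\ell$ is a bijection from $\frac1pZ$ onto $\{u\in\mathbb Z^{\ell+1}:\sum c_iu_i=p\}$.

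Indeed, for the fundamental alcove take $f_0=1-\tilde\alpha$ and $f_i=\alpha_i$. Then (R1) follows from $\gamma+n=nf_0+(n\tilde\alpha+\gamma)$, and (R2) from $\sum c_if_i=1$ and $c_0=1$. The affine Weyl group preserves $\frac1pZ$ and the set of affine roots, so it carries both properties to every alcove.

**Proposition 5.** *For every $\Sigma\subseteq\Phi^+$ and every $q\ge1$,*
$$|M(\mathcal S_\Sigma^k,q+kh)|-|M(\mathcal A_\Sigma,q)|=\#\{x\in P_q:\Phi(x)\text{ is bad}\}.$$

*Proof.* Put $p=q+kh$ and $M=M(\mathcal S_\Sigma^k,p)$. For an affine root $f=\gamma+n$, let $e(f)=1$ if $\gamma\in\Phi^+\cup(-\Sigma)$, and $e(f)=0$ otherwise.

A point $y\in P_p$ lies in $M$ exactly when, for each $f=\alpha+n$ with $\alpha\in\Phi^+$, the integer $pf(y)$ lies outside the interval $[1-k-e(-f),\,k]$. Equivalently, one member of each pair of opposite affine roots satisfies
$$pf(y)\ge k+e(f).\tag{3.1}$$

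Fix an alcove $A\subseteq P$. The right side of (3.1) is positive. So $M\cap A^\diamondsuit$ consists of the $y\in\frac1pZ$ that satisfy (3.1) for every $f$ positive on $A$. It suffices to impose (3.1) on $f_0,\dots,f_\ell$, since (R1) then gives $pf(y)\ge2k\ge k+1$ for all the others.

Apply (R2), subtract $k$ from every coordinate, and apply (R2) again. This gives
$$\begin{aligned}
|M\cap A^\diamondsuit|&=\#\{u\in\mathbb Z^{\ell+1}:\textstyle\sum c_iu_i=q+kh,\ \ u_i\ge k+e(f_i)\text{ for all } i\}\\
&=\#\{x\in\tfrac1qZ:\ qf_i(x)\ge e(f_i)\text{ for all } i\}.
\end{aligned}$$

Now $e(f_i)=0$ exactly when the wall $f_i=0$ is a ceiling $H_\beta^n$ with $\beta\notin\Sigma$. So the last set consists of the points of $A^\diamondsuit\cap\frac1qZ$ that lie on no ceiling $H_\beta^n$ with $\beta\in\Sigma$. Summing over $A$ and using Lemma 1, we get
$$|M|=\#\{x\in P_q:\Sigma\cap\Delta(x)=\emptyset\}.$$
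By definition, $M(\mathcal A_\Sigma,q)=\{x\in P_q:\Sigma\cap\Phi(x)=\emptyset\}$. Subtracting gives the result. ∎

### 3.2. Characteristic polynomials

Form the matrix of coefficients of the positive roots in the simple roots. Let $N$ be the least common multiple of its nonzero minors. The characteristic polynomial $\chi$ satisfies the well-known formula (see [9])
$$|M(\mathcal B,p)|=\chi(\mathcal B,p)\quad\text{for all sufficiently large }p\text{ coprime to }N.\tag{3.2}$$

To recall the proof, put the equations of a subset $\mathcal C\subseteq\mathcal B$ in Smith normal form. The nonzero diagonal entries divide $N$. So, for such $p$, these equations have $p^{\dim\bigcap\mathcal C}$ solutions modulo $p$ if $\bigcap\mathcal C\ne\emptyset$, and none otherwise. Inclusion–exclusion now gives Whitney's formula for $\chi(\mathcal B,p)$.

**Corollary 6.** *The identity $\chi(\mathcal S_\Sigma^k,t+kh)=\chi(\mathcal A_\Sigma,t)$ holds if and only if $\Sigma$ is 2-locally simple.*

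*Proof.* There are infinitely many positive $q$ with both $q$ and $q+kh$ coprime to $N$. In type $A$ this is because $N=1$. In every other type $h$ is even, so modulo each prime there is a residue different from $0$ and $-kh$, and the Chinese remainder theorem applies.

Take a sufficiently large such $q$. By (3.2) and Proposition 5,
$$\chi(\mathcal S_\Sigma^k,q+kh)-\chi(\mathcal A_\Sigma,q)=\#\{x\in P_q:\Phi(x)\text{ is bad}\}.$$

The systems $\Phi(x)$ with $x\in P_q$ are exactly the parabolic subsystems. All parabolic subsystems occur, by Lemma 3. Conversely, let $\alpha$ be a root in the span of $\Delta(x)$. By Cramer's rule, $N\alpha$ is an integer combination of $\Delta(x)$. So $N\alpha(x)$ and $q\alpha(x)$ are both integers, and hence $\alpha\in\Phi(x)$.

Thus the displayed difference vanishes for all these $q$ if no parabolic subsystem is bad, and is positive otherwise. Now use (2.3). ∎

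### 3.3. Proof of (1)⇔(2) in Theorem B

A multiarrangement is a finite set of linear hyperplanes $H=\ker\alpha_H$ with multiplicities $m(H)$. It is *free with exponents* $(d_1,\dots,d_\ell)$ if the module of polynomial derivations $\theta$ satisfying $\alpha_H^{m(H)}\mid\theta(\alpha_H)$ for all $H$ has a homogeneous basis of these polynomial degrees. Ordinary arrangements are the case $m=1$.

For an affine arrangement $\mathcal B$ in $V$, let $\mathcal B_\infty$ be the multiarrangement obtained by translating all its hyperplanes to the origin and counting repetitions. This is the Ziegler restriction of $\mathbf c\mathcal B$ to the hyperplane at infinity. We quote three theorems.

- **(F1)** (Ziegler [15]; Abe–Yoshinaga [4, Theorem 5.1(3) of the arXiv version], extending [12].) The cone $\mathbf c\mathcal B$ is free if and only if $\mathcal B_\infty$ is free and its exponents satisfy $\chi(\mathcal B,t)=\prod_i(t-d_i)$. For $\ell=1$ both sides always hold.
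- **(F2)** (Abe–Yoshinaga [3, Theorem 2].) Give $H_\alpha^0$ multiplicity $2k+1$ for $\alpha\in\Sigma$ and $2k$ for $\alpha\in\Phi^+\setminus\Sigma$. This multiarrangement is free with exponents $(kh+e_i)_i$ if and only if $\mathcal A_\Sigma$ is free with exponents $(e_i)_i$.
- **(F3)** (Terao [10].) A free arrangement with exponents $(e_i)_i$ has characteristic polynomial $\prod_i(t-e_i)$.

The multiarrangement in (F2) is $(\mathcal S_\Sigma^k)_\infty$. So (F1)–(F3) give
$$\mathbf c\mathcal S_\Sigma^k\text{ is free}\iff\mathcal A_\Sigma\text{ is free and }\chi(\mathcal S_\Sigma^k,t+kh)=\chi(\mathcal A_\Sigma,t).$$
By Corollary 6, the right side says that $\Sigma$ is free and 2-locally simple. This equivalence holds for each $k\ge1$, which completes the proof of Theorem B. ∎

## 4. Two remarks

**Why compatibility governs freeness.** Both properties ask that the right side of Proposition 5 vanish. Compatibility asks this for all $q$, since every system $\Phi(x)$ occurs at a rational point. For a free set $\Sigma$, Shi-freeness asks it only for $q$ coprime to $N$. The four sets (E2) account for the difference. For them, the only bad $\Phi(x)$ is the system of long roots of $G_2$, which occurs in $P_q$ only when $3\mid q$.

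**The levels of the ceilings cannot be fixed in advance.** The proof of (1)⇒(2) of Theorem A in the arXiv version of [2] makes the following assertion. If $\gamma_1,\gamma_2$ are the simple roots of an irreducible parabolic subsystem of rank two, then $H^1_{\gamma_1}$ and $H^1_{\gamma_2}$ are ceilings of one alcove in $P$.

This can fail. In $D_4$, with $\alpha_2$ the central node, take $\gamma_1=\alpha_2$ and $\gamma_2=\alpha_1+\alpha_2+\alpha_3+\alpha_4$. Then $H^1_{\gamma_1}\cap H^1_{\gamma_2}\cap\overline P$ is a single point, whereas two facets of a 4-simplex meet in a triangle. Lemmas 1 and 3 give an alcove with ceilings $H_{\gamma_i}^{\gamma_i(x)}$ without prescribing their levels. The present proof therefore also repairs this step.

## References

1. T. Abe and H. Terao, *Free filtrations of affine Weyl arrangements and the ideal-Shi arrangements*, J. Algebraic Combin. 43 (2016), 33–44.
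2. T. Abe and T. N. Tran, *Worpitzky-compatible sets and the freeness of arrangements between Shi and Catalan*, arXiv:2403.17274. All comparisons above refer to the arXiv version.
3. T. Abe and M. Yoshinaga, *Coxeter multiarrangements with quasi-constant multiplicities*, J. Algebra 322 (2009), 2839–2847; arXiv:0708.3228.
4. T. Abe and M. Yoshinaga, *Free arrangements and coefficients of characteristic polynomials*, Math. Z. 275 (2013), 911–919; arXiv:1109.0668.
5. A. U. Ashraf, T. N. Tran and M. Yoshinaga, *Eulerian polynomials for subarrangements of Weyl arrangements*, Adv. in Appl. Math. 120 (2020), 102064; arXiv:1911.01650.
6. C. A. Athanasiadis, *Generalized Catalan numbers, Weyl groups and arrangements of hyperplanes*, Bull. London Math. Soc. 36 (2004), 294–302.
7. J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.
8. J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., American Mathematical Society, 2003.
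9. H. Kamiya, A. Takemura and H. Terao, *Periodicity of non-central integral arrangements modulo positive integers*, Ann. Comb. 15 (2011), 449–464.
10. H. Terao, *Generalized exponents of a free arrangement of hyperplanes and Shepherd–Todd–Brieskorn formula*, Invent. Math. 63 (1981), 159–179.
11. T. N. Tran and A. Tsuchiya, *Worpitzky-compatible subarrangements of braid arrangements and cocomparability graphs*, C. R. Math. 359 (2021), 665–674.
12. M. Yoshinaga, *Characterization of a free arrangement and conjecture of Edelman and Reiner*, Invent. Math. 157 (2004), 449–454.
13. M. Yoshinaga, *Arrangements, multiderivations, and adjoint quotient map of type ADE*, in Arrangements of Hyperplanes—Sapporo 2009, Adv. Stud. Pure Math. 62 (2012); arXiv:1009.5298.
14. M. Yoshinaga, *Worpitzky partitions for root systems and characteristic quasi-polynomials*, Tohoku Math. J. 70 (2018), 39–63; arXiv:1501.04955.
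15. G. M. Ziegler, *Multiarrangements of hyperplanes and their freeness*, in Singularities (Iowa City, 1986), Contemp. Math. 90 (1989), 345–359.
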